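\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[linesnumbered,boxed]{algorithm2e}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Locally Private $k$-Means Clustering: The Trade-off Between Multiplicative Approximation and Additive Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

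\begin{abstract}
Locally private protocols for $k$-means on $n$ points in the unit ball of $\R^d$ incur both a multiplicative factor $\gamma$ and an additive error. In known protocols the exponent of $k$ in the additive error exceeds $1$ and improves as $\gamma$ grows, while the known lower bound is only $\Omega(\sqrt n)$. We show that this trade-off is inherent and determine its form. For $\gamma\ge2$, $d=\Omega(\log k)$ and large enough $n$, the optimal additive error under $\epsilon$-local privacy is
\[
\big(k^{1+\Theta(1/\gamma)}+k\sqrt d\,\big)\sqrt n/\epsilon
\]
up to a $\polylog n$ factor. The lower bound allows unlimited interaction, so constant approximation with error $\tilde O(k\sqrt{dn})$ is impossible. The upper bound takes two rounds. A one-round variant has error at most $k^{1+O(1/\gamma)}\sqrt{dn}\polylog(n)/\epsilon$, which previously needed four rounds and approximate privacy. The same algorithm covers $\gamma=1+\alpha$ with exponent $O(1/\alpha^2)$, improving on $O(\log(1/\alpha)/\alpha^2)$, and we prove that one-round protocols need exponent $\alpha^{-2+o(1)}$.
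\end{abstract}

\section{Introduction}

In the $k$-means problem we are given $n$ points in the unit ball of $\R^d$, and we must choose $k$ centers that minimize the sum of squared distances from the points to their nearest centers. Under local differential privacy (LDP) \cite{DMNS,KLNRS} each point stays with its own agent, and the server sees only randomized messages. A few points are then invisible to the server, so a purely multiplicative guarantee is out of reach. One asks instead for cost at most $\gamma\cdot\OPT+A$, and calls $\gamma$ the multiplicative approximation and $A$ the additive error.

\paragraph{Recent work on LDP $k$-means}
The first protocols, by Nissim and Stemmer \cite{NS} and Kaplan and Stemmer \cite{KS}, had additive error growing like $n^{2/3+a}$ for arbitrarily small $a>0$. Stemmer \cite{Stemmer} lowered this to $n^{1/2+a}$ and proved a lower bound of $\Omega(\sqrt n)$. Chaturvedi, Jones and Nguyen \cite{CJN} and, independently, Chang, Ghazi, Kumar and Manurangsi \cite{CGKM} reached $\sqrt n\polylog n$. Both gave one-round protocols that come within a factor $1+\alpha$ of the ratio $\eta$ of any non-private algorithm, with a factor $k^{\tilde O(1/\alpha^2)}$ in the additive error. Dupr\'e la Tour, Henzinger and Saulpic \cite{DHS} improved the dependence on the failure probability in this regime.

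To our knowledge, the only protocol with constant approximation, error $\tilde O(\sqrt n)$ in $n$ and nearly linear dependence on $k$ is the second algorithm of \cite{CJN}. It uses four rounds and $(\epsilon,\delta)$-privacy, and gives an $O(\gamma)$ approximation with additive error $\tilde O(k^{1+O(1/\gamma)}\sqrt{dn})$. In the central model, constant approximation is compatible with error $\tilde O(k\sqrt d)$; see \cite{DHS}. Moreover, the excess in the exponent of $n$ turned out to be removable. It is natural to ask whether the excess in the exponent of $k$ is removable too.
\begin{center}
\textbf{Can an LDP protocol achieve constant approximation with additive error $\tilde O(k\sqrt{dn})$?\\ If not, how must the additive error depend on $\gamma$?}
\end{center}

\begin{table}[t]
\centering
\caption{Bounds for LDP $k$-means}
\begin{tabular}{l|c|c|l}\hline
Work & Rounds & Approximation & Additive error\\\hline
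\cite{Stemmer} & $O(1)$ & $O(1)$ & $k\max\{\sqrt d,\sqrt k\}\,n^{1/2+a}$\\
\cite{CJN,CGKM} & 1 & $(1+\alpha)\eta$ & $k^{\tilde O(1/\alpha^2)}\sqrt{dn}$\\
\cite[Table 1]{DHS} & 1 & $(1+\alpha)\eta$ & $(k^{O(\log(1/\alpha)/\alpha^2)}+k\sqrt d)\sqrt n$\\
\cite{CJN} & 4 & $O(\gamma)$ & $k^{1+O(1/\gamma)}\sqrt{dn}$\\
Theorem \ref{thm:upper} & 1 & $(1+\alpha)\eta$ & $(k^{O(1/\alpha^2)}+k\sqrt d)\sqrt n$\\
Theorem \ref{thm:upper} & 1 & $\gamma\eta$ & $(k^{1+O(1/\gamma)}\sqrt{\min\{d,k\}}+k\sqrt d)\sqrt n$\\
Theorem \ref{thm:upper} & 2 & $\gamma\eta$ & $(k^{1+O(1/\gamma)}+k\sqrt d)\sqrt n$\\\hline
\cite{Stemmer} & & $O(1)$ & $\Omega(\sqrt n)$\\
Theorem \ref{thm:lower} & any & $\gamma$ & $\Omega\big((k^{1+\Omega(1/\gamma)}+k\sqrt d)\sqrt n\big)$\\
Theorem \ref{thm:lower} & any & $1+\alpha$ & $\Omega\big(k^{1+\Omega(\log(1/\alpha))}\sqrt n\big)$\\
Theorem \ref{thm:oneround} & 1 & $1+\alpha$ & $\Omega\big(k^{\alpha^{-2+o(1)}}\sqrt n\big)$\\\hline
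\end{tabular}

\smallskip
In this table $\gamma\ge2$ and $\alpha\le1/2$. Privacy parameters and logarithmic factors are omitted.
\end{table}

\paragraph{Technical contributions:}
We give a single algorithm for all $\gamma>1$ that improves the guarantees of both algorithms of \cite{CJN}. It calls a non-private $\eta$-approximation for weighted $k$-means, where $\eta$ is a constant. Exhaustive search gives $\eta=1$.

\begin{theorem}\label{thm:upper}
Let $k\ge2$, $\gamma>1$, $0<\epsilon\le1$ and $\rho=\gamma/(\gamma-1)^2$. There is a two-round $\epsilon$-LDP protocol that, with probability $1-1/n$, outputs $k$ centers of cost at most
\[
\gamma\eta\cdot\OPT+O\Big(\frac{k\sqrt{dn}}{\epsilon}\Big)+\frac{k^{1+O(\rho)}\sqrt n\polylog n}{\epsilon}.
\]
There is a one-round $\epsilon$-LDP protocol with the same guarantee, except that the last term is multiplied by $\sqrt{\min\{d,k\}}$. Both take time $n^{O(1+\rho)}\poly(d)$, plus $O(\log n)$ calls to the non-private algorithm.
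\end{theorem}

Note that $\rho=\Theta(1/\gamma)$ for $\gamma\ge2$, and $\rho=\Theta(1/\alpha^2)$ for $\gamma=1+\alpha\le2$. Our second result answers the first question negatively. We call a protocol \emph{$(\gamma,A)$-accurate} if on every input it outputs at most $k$ centers of cost at most $\gamma\OPT+A$ with probability at least $2/3$.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,C>0$ such that the following holds. Let $k\ge2$, $\gamma\ge1+1/\ln k$, $d\ge C\frac{\gamma}{\gamma-1}\ln k$, $n\ge Ck$, $0<\epsilon\le1$ and $\delta\le n^{-3}$. Every $(\gamma,A)$-accurate $(\epsilon,\delta)$-LDP protocol, with any amount of interaction and computation, has
\[
A\ge c\min\Big\{\frac{\gamma-1}{\gamma}\,n,\ \Big(k^{1+c\ln\frac{\gamma}{\gamma-1}}+k\sqrt d\Big)\frac{\sqrt n}{\epsilon}\Big\}.
\]
\end{theorem}

Error $n$ is trivially achievable, and $\ln\frac\gamma{\gamma-1}\ge1/\gamma$. So for $\gamma\ge2$ the two theorems agree up to the constant in front of $1/\gamma$ and a $\polylog n$ factor, and the term $k\sqrt{dn}/\epsilon$ is tight up to a constant. For example, if $d=\Theta(\log k)$, $n=k^3$ and $\epsilon=1$, the best approximation compatible with error $\tilde O(k\sqrt{dn})$ is $\Theta(\log k/\log\log k)$.

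Theorem \ref{thm:lower} also shows that no fixed power of $k$ suffices as $\gamma\to1$. For one round we determine the growth of the exponent.

\begin{theorem}\label{thm:oneround}
Fix $\nu>0$. For every sufficiently small $\alpha>0$, all $d\ge k\ge k_0(\nu,\alpha)$, $0<\epsilon\le1$, $n\ge n_0(\nu,\alpha,k,\epsilon)$ and $\delta\le n^{-3}$, every $(1+\alpha,A)$-accurate one-round $(\epsilon,\delta)$-LDP protocol has $A\ge k^{\alpha^{-2+\nu}}\sqrt n/\epsilon$.
\end{theorem}

\paragraph{A tree that simulates Gaussian noise:}
The one-round protocols of \cite{CJN,CGKM} keep the heavy cells of a hierarchy of grids or nets. We keep this outline and change the hierarchy. In our random tree, the cell containing a point is labelled by a Gaussian perturbation of that point, and nearby points tend to receive the same perturbation. Each step is the Poisson functional representation of Li and El Gamal \cite{LE}, and our count of cells is in the spirit of the Poisson matching lemma \cite{LA}. Ball-carving hashes \cite{AI} and consistent hashing \cite{CFJKVY} are related partitions. Ours is nested across scales, which is what saves the rounds.

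\paragraph{Hiding clusters:}
For Theorem \ref{thm:lower} we plant about $k$ clusters in dimension $O(\log k)$ and add a light background that cancels all their moments up to degree $\Theta(\log k)$. Hiding a cluster by moment matching is an idea from statistical query lower bounds \cite{DKS}. The new point is that many random clusters can share one background whose cost is negligible.

\paragraph{What remains open:}
We do not determine the constant in $1+\Theta(1/\gamma)$. For interactive protocols with $\gamma=1+\alpha$, the exponent is only located between $\Omega(\log(1/\alpha))$ and $O(1/\alpha^2)$. For large $\gamma$ we do not know whether one round can avoid the factor $\sqrt{\min\{d,k\}}$. Our running time is polynomial for each fixed $\gamma$, but its degree grows as $\gamma\to1$, unlike that of \cite{CGKM}.

\paragraph{Outline of paper:}
Section \ref{sec:prelim} contains the definitions and a private sum oracle. Sections \ref{sec:alg}, \ref{sec:lower} and \ref{sec:oneround} prove Theorems \ref{thm:upper}, \ref{thm:lower} and \ref{thm:oneround}, and can be read independently.

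\section{Preliminaries}\label{sec:prelim}

\subsection{Problem definition}

\begin{definition}[$k$-means]
Agent $i\in[n]$ holds a point $x_i$ in the unit ball of $\R^d$. For $X=(x_1,\dots,x_n)$ and a set $S$ of centers, let $f_X(S)=\sum_i\dist(x_i,S)^2$ and $\OPT=\min_{|S|\le k}f_X(S)$.
\end{definition}

\begin{definition}[LDP]
In a protocol, the server and the agents exchange public messages. Each message of an agent depends only on its point, its private coins and the transcript so far. The transcript includes all public coins and determines the output. The protocol is $(\epsilon,\delta)$-LDP if, for all inputs $X,X'$ that differ at one agent and all sets $E$ of transcripts, $\Pr_X[E]\le e^\epsilon\Pr_{X'}[E]+\delta$. If $\delta=0$ it is $\epsilon$-LDP. In a \emph{one-round} protocol, public coins are drawn and then each agent sends one message, using a randomizer that is $(\epsilon,\delta)$-private for each value of the coins.
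\end{definition}

\begin{remark}[Notation]
Constants hidden by $O(\cdot)$ and $\polylog$ are absolute, except that the additive error may depend on $\eta$. Running times count arithmetic operations on reals. We write $P_V$ for orthogonal projection onto a subspace $V$.
\end{remark}

\subsection{Dimension reduction for $k$-means clustering}

\begin{lemma}[Johnson--Lindenstrauss \cite{JL}]\label{lem:JL}
For $0<\xi\le1$ there is a random linear map $\Gamma:\R^d\to\R^{d_0}$, with $\ln n\le d_0=O(\xi^{-2}\log n)$, such that for each $X$, with probability $1-n^{-2}$, all $x,x'\in X\cup\{0\}$ satisfy
\[
\|x-x'\|^2/(1+\xi)\le\|\Gamma x-\Gamma x'\|^2\le\|x-x'\|^2 .
\]
\end{lemma}

The cost of a cluster $I$ around its mean is $\frac1{2|I|}\sum_{i,i'\in I}\|x_i-x_{i'}\|^2$. So on this event the same two inequalities hold for the cost of every partition of the agents.

\subsection{A private sum oracle}

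The next protocol combines the vector randomizer of \cite{DJW} with the hashing of \cite{BNST}. Similar oracles appear in \cite{CJN,CGKM}.

\begin{lemma}[Sum oracle]\label{lem:oracle}
Let agent $i$ hold a label $a_i$ from a public finite set $\mathcal V$ and a vector $v_i$ in the unit ball of $\R^p$. Put $\Sigma(a)=\sum_{i:a_i=a}v_i$ and $\Lambda=\ln(2|\mathcal V|/\beta)$. For $\epsilon\le1$, a one-round $\epsilon$-LDP protocol provides estimates $\hat\Sigma(a)$, each computable in time $\poly(n,p,\log|\mathcal V|)$, with the following properties.
\begin{enumerate}
\item For any fixed subspace $V$, with probability $1-\beta$, all labels satisfy $\|P_V(\hat\Sigma(a)-\Sigma(a))\|=O(\sqrt{n(\dim V+\Lambda)}/\epsilon)$.
\item If there is one label and $v_i=x_ix_i^\top$, then with probability $1-\beta$ the symmetrized estimate has spectral error $O(\sqrt{n(d+\Lambda)}/\epsilon)$.
\end{enumerate}
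\end{lemma}

\begin{proof}
For each agent draw, publicly, $g_i\sim N(0,I_p)$ and a function $H_i:\mathcal V\to\{\pm1\}$ with uniform, pairwise independent values. The agent sends a random sign $b_i$ with mean $\tanh(\epsilon/2)H_i(a_i)\|v_i\|\sgn\langle g_i,v_i\rangle$. This is $\epsilon$-private. Set
\[
\hat\Sigma(a)=\sqrt{\pi/2}\,\coth(\epsilon/2)\sum_ib_iH_i(a)g_i .
\]
Since $\Ex[g\sgn\langle g,v\rangle]=\sqrt{2/\pi}\,v/\|v\|$, the estimate is unbiased. For a unit vector $u$, the summands of $\langle\hat\Sigma(a),u\rangle$ are independent and have absolute value $O(|\langle g_i,u\rangle|/\epsilon)$. So the error in direction $u$ is sub-Gaussian with parameter $O(\sqrt n/\epsilon)$. For the first claim, take a union bound over the labels and a $1/2$-net of the unit sphere of $V$. For the second, use the directions $uu^\top$ with $u$ in a $1/4$-net of the unit sphere of $\R^d$.
\end{proof}

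We will estimate the pair $(m,m\mu)$ for a set of $m$ points in the unit ball with mean $\mu$. To \emph{normalize} an estimate is to project it onto the convex cone $\{(m,s):\|s\|\le m\}$ and write the result as $(\hat m,\hat m\hat\mu)$ with $\|\hat\mu\|\le1$.

\begin{lemma}\label{lem:normalize}
If the estimate has Euclidean error at most $e$, then after normalizing, $m\|\hat\mu-\mu\|^2\le4e$. Moreover, for $\|c\|\le1$, the quantities $m(\|c\|^2-2\langle\mu,c\rangle)$ and $\hat m(\|c\|^2-2\langle\hat\mu,c\rangle)$ differ by at most $3e$.
\end{lemma}

\begin{proof}
The true pair lies in the cone, so projecting does not increase the error. This gives the second claim. It also gives $m\|\hat\mu-\mu\|\le|m-\hat m|+\|\hat m\hat\mu-m\mu\|\le2e$, and $\|\hat\mu-\mu\|\le2$.
\end{proof}

\section{LDP $k$-means for every multiplicative approximation}\label{sec:alg}

We use the parameters
\begin{gather*}
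\lambda=\frac{\sqrt\gamma-1}3,\qquad\xi=\min\{1,\lambda\},\qquad L=\lceil\log_2n\rceil,\qquad\sigma_\ell=2^{-\ell},\\
B=\frac{65\sqrt{\ln2k}}{\lambda},\qquad\zeta=\frac1{L\ln n},\qquad K_0=ke^{4B^2}\Big(\frac{2L}\zeta\Big)^4,\qquad K=\Big\lceil\frac{20LK_0}\zeta\Big\rceil .
\end{gather*}
Since $1/\lambda^2\le36\rho$, we have $K=k^{1+O(\rho)}\polylog n$. We may assume that $n$ exceeds an absolute constant and that $k^{1+1/\lambda^2}\le n$. Otherwise the origin, whose cost is at most $n$, already satisfies Theorem \ref{thm:upper}. In particular $k\le n$ and $1/\xi^2\le\log_2n$, so the dimension $d_0$ in Lemma \ref{lem:JL} is $O(\log^2n)$.

\subsection{Pseudo-code and algorithm description}

\begin{definition}[Gaussian tree]
Let $\Phi_1,\dots,\Phi_L$ be independent Poisson processes on $\R^{d_0}\times(0,\infty)$ with Lebesgue intensity. The root has level $0$ and position $0$. A node $v$ of level $\ell-1$ and position $Y(v)$ has one child $v'$ for each atom $(g,T)\in\Phi_\ell$, with position $Y(v')=Y(v)+\sigma_\ell g$. For $y\in\R^{d_0}$ let
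\[
\score_y(v')=\ln T+\frac{\|y-Y(v')\|^2}{2\sigma_\ell^2}.
\]
The \emph{path} of $y$ starts at the root and always moves to the child of least score. The \emph{$y$-regret} of $v'$ is $\score_y(v')$ minus the least score among the children of $v$.
\end{definition}

The protocol samples only the atoms in the \emph{window} $\|g\|\le15\sqrt{d_0}$, $T\le15d_0$, which has volume $2^{O(d_0)}$. If some window is empty or holds more than twice its expected number of atoms, it stops and outputs the origin. By the Poisson tail bound this has probability $O(n^{-2})$.

\begin{algorithm}[t]
\caption{LDP $k$-means}\label{alg:main}
\tcc{Step 1: Initialization and interaction}
Publish $\Gamma$ and $J=2L$ independent Gaussian trees\;
Agent $i$ sets $y_i=\Gamma x_i$ (or $0$, if $\|\Gamma x_i\|>1$) and finds its path in each tree\;
For each tree and level, run a sum oracle on the vectors $(1,y_i)/\sqrt2$, labelled by nodes\;
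\tcc{Step 2: Construction of proxy data sets}
\For{each tree}{
Keep the root. For $\ell=1,\dots,L$, among the children of kept nodes of level $\ell-1$, keep the $K$ with largest estimated counts (all of them, if there are fewer)\;
For each kept $v$, subtract the estimates of its kept children from its own estimate, and normalize to get $(\hat m_v,\hat m_v\hat\mu_v)$\;
Run the $\eta$-approximation on the points $\hat\mu_v$ with weights $\hat m_v$, project the centers onto the unit ball, and let $\psi(v)$ be the center nearest to $\hat\mu_v$\;
$\hat F\leftarrow\sum_v\hat m_v\big(\|\psi(v)\|^2-2\langle\hat\mu_v,\psi(v)\rangle\big)$\;
}
Select the tree with the least $\hat F$\;
\tcc{Step 3: Cluster center recovery}
\KwRet{estimates of the means in $\R^d$ of the $k$ clusters defined by $\psi$}
\end{algorithm}

\paragraph{Step 1 - Initialization and interaction:}
The $J(L+1)$ oracles share a privacy budget of $\epsilon/3$ equally. A tree has $2^{O(d_0L)}$ nodes. By Lemma \ref{lem:oracle}, with probability $1-n^{-2}$ the server knows, for every node, the number and the sum of the $y_i$ passing through it, up to Euclidean error
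\[
\Delta=\sqrt n\polylog(n)/\epsilon .
\]

\paragraph{Step 2 - Construction of proxy data sets:}
Let $v(i)$ be the deepest kept node on the path of $y_i$. The \emph{group} of a kept node $v$ is $\{i:v(i)=v\}$, and the groups partition the agents. The proxy data set has one weighted point per group, placed at the estimated mean of the group. Clustering it splits the agents into clusters $I_1,\dots,I_k$ according to $\psi(v(i))$. Ranking independent repetitions by estimated cost follows \cite{DHS}.

\paragraph{Step 3 - Cluster center recovery:}
With two rounds, the server publishes the selected kept nodes and $\psi$. It runs one more oracle, with budget $\epsilon/3$, on the vectors $(1,x_i)/\sqrt2$ labelled by clusters, and returns the normalized means.

With one round, the following oracles run alongside Step 1. One oracle, with budget $\epsilon/3$, estimates $\Sigma=\sum_ix_ix_i^\top$. For each tree and level, another oracle sums the vectors $(1,x_i)/\sqrt2$ labelled by nodes, and these share a budget of $\epsilon/3$. Let $V$ be the span of the top $p=\min\{d,k+\lceil k/\xi\rceil\}$ eigenvectors of the estimate of $\Sigma$. The server adds and subtracts node estimates to get an estimate for each cluster. It projects these onto $\R\oplus V$ and returns the normalized means.

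\subsection{Technical discussion}

Suppose that a point $y$ is at distance $r$ from its optimal center, and that we assign it by looking only at a Gaussian perturbation of $y$ of width $\sigma$. Only $k-1$ directions matter for this decision. So the distance to the assigned center grows by $O(\sigma\sqrt{\log k})$, whatever the dimension, and we can afford $\sigma\approx\lambda r/\sqrt{\log k}$. At that width, most points within distance $r$ of a center share $e^{O(r^2/\sigma^2)}=k^{O(1/\lambda^2)}$ nodes. This one calculation gives the exponent in both regimes of $\gamma$.

A node may lie far from its points, since the perturbation has length $\sigma\sqrt{d_0}$. For this reason node positions are used only to show that a good assignment of groups exists. The algorithm itself clusters the means of the groups.

\subsection{Formal cost and privacy analysis}

\paragraph{Proof outline:}
Lemmas \ref{lem:step} and \ref{lem:close} show that points near a center occupy few nodes. Lemma \ref{lem:pruning} deduces that the groups admit a good assignment, and Lemma \ref{lem:proxy} shows that Step 2 finds one. Lemma \ref{lem:lift} returns to $\R^d$. Until the window is mentioned, we work with the full Poisson processes.

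\begin{lemma}[One step]\label{lem:step}
Condition on $\Phi_1,\dots,\Phi_{\ell-1}$, and fix a node $v$ of level $\ell-1$ and points $y,c$. Let $v'$ be the child of $v$ with least $y$-score.
\begin{enumerate}
\item $Y(v')\sim N(y,\sigma_\ell^2I)$, and the coordinate $T$ of $v'$ is at most an $\mathrm{Exp}(1)$ variable.
\item For $\tau\ge0$, the expected number of children of $v$ with $c$-regret at most $\tau$ is $e^\tau$.
\item If $\|y-c\|=a\sigma_\ell$ and $h>0$, the $c$-regret of $v'$ exceeds $a^2+2ah$ with probability at most $2e^{-h^2/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi$ be the standard Gaussian density and $u=(y-Y(v))/\sigma_\ell$. Up to an additive constant, the $y$-score of the atom $(g,T)$ is $\ln s$, where $s=T/\varphi(g-u)\ge T$. By the mapping theorem, the pairs $(g,s)$ form a Poisson process with intensity $\varphi(g-u)\,dg\,ds$. Thus the values $s$ form a unit-rate process on $(0,\infty)$ with independent marks $g\sim N(u,I)$. This proves the first claim.

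Apply the same description to $c$. Given the least value $s_1$, the number of other values below $e^\tau s_1$ has mean $(e^\tau-1)s_1$. Since $\Ex s_1=1$, the second claim follows.

For the third claim, let $v''$ be the child with least $c$-score. The difference $\score_c-\score_y$ equals $\langle Y(\cdot),y-c\rangle/\sigma_\ell^2$ plus a constant, and $\score_y(v')\le\score_y(v'')$. So the $c$-regret of $v'$ is at most
\[
\frac{\langle Y(v')-Y(v''),y-c\rangle}{\sigma_\ell^2}=a^2+\frac{\langle Y(v')-y,y-c\rangle}{\sigma_\ell^2}+\frac{\langle c-Y(v''),y-c\rangle}{\sigma_\ell^2}.
\]
By the first claim, each of the last two terms has law $N(0,a^2)$. Take a union bound.
\end{proof}

\begin{definition}
Let $h=\sqrt{2\ln(2L/\zeta)}$ and $\tau_j=4^{-j}B^2+2^{1-j}Bh$. A node of level $\ell\ge1$ is \emph{close to $c$} if, for each $0\le j<\ell$, its ancestor of level $\ell-j$ has $c$-regret at most $\tau_j$. (For $j=0$ this is the node itself.)
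\end{definition}

\begin{lemma}\label{lem:close}
The expected number of nodes of level $\ell$ that are close to $c$ is at most $K_0/k$. If $r=\|y-c\|\le B\sigma_\ell$, then the node of level $\ell$ on the path of $y$ fails to be close to $c$ with probability at most $\zeta r^2/(B\sigma_\ell)^2$.
\end{lemma}

\begin{proof}
Applying Lemma \ref{lem:step}(2) level by level, the expected number is $\exp(\sum_{j<\ell}\tau_j)$. We have $\sum_j\tau_j\le\frac43B^2+4Bh\le4B^2+2h^2$, and $e^{4B^2+2h^2}=K_0/k$.

For the second claim we may assume $r>0$. Put $b=B\sigma_\ell/r\ge1$. At level $\ell-j$, the parameter $a$ of Lemma \ref{lem:step}(3) is $2^{-j}B/b$, so $a^2+2a(bh)\le\tau_j$. This level therefore fails with probability at most $2e^{-b^2h^2/2}\le2e^{-h^2/2}/b^2$, where we used $h^2\ge2$. Sum over at most $L$ levels and use $2Le^{-h^2/2}=\zeta$.
\end{proof}

Let $\OPT_0$ be the optimal $k$-means cost of $y_1,\dots,y_n$. For a map $\psi$ from the kept nodes to the unit ball, put $\cost(\psi)=\sum_i\|y_i-\psi(v(i))\|^2$.

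\begin{lemma}[Pruning]\label{lem:pruning}
With probability at least $1/2$ over one tree, the following holds for all count estimates with error at most $\Delta$. There is a map $\psi^*$ taking at most $k$ values with
\[
\cost(\psi^*)\le(1+\lambda)^2\OPT_0+K\Delta\polylog n .
\]
\end{lemma}

\begin{proof}
Let $S^*$ be an optimal solution for the $y_i$; it lies in the unit ball. Let $c_i\in S^*$ be nearest to $y_i$, and put $r_i=\|y_i-c_i\|$. Define $\psi^*(v)$ to be the center of $S^*$ nearest to $Y(v)$.

\emph{The price of stopping at level $\ell$.} Let $Y_{i,\ell}$ be the position of the node of level $\ell$ on the path of $y_i$. Put $Z_{i,0}=1$, and for $\ell\ge1$ put
\[
Z_{i,\ell}=\max\Big\{0,\ \max_{c\in S^*\setminus\{c_i\}}\frac{\langle Y_{i,\ell}-y_i,\,c-c_i\rangle}{\sigma_\ell\|c-c_i\|}\Big\}.
\]
If $c\in S^*$ is nearest to $Y_{i,\ell}$, then expanding $\|Y_{i,\ell}-c\|^2\le\|Y_{i,\ell}-c_i\|^2$ gives
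\[
\|y_i-c\|^2-r_i^2\le2\langle Y_{i,\ell}-y_i,c-c_i\rangle\le2\sigma_\ell Z_{i,\ell}\big(\|y_i-c\|+r_i\big).
\]
So if $v(i)$ has level $\ell$, then
\begin{equation}\label{eq:stop}
\|y_i-\psi^*(v(i))\|\le r_i+e_i,\qquad\text{where }e_i=2\sigma_\ell Z_{i,\ell}.
\end{equation}
For $\ell=0$ this holds because the ball has diameter $2$. By Lemma \ref{lem:step}(1), for $\ell\ge1$ the variable $Z_{i,\ell}$ is the maximum of $0$ and fewer than $k$ standard Gaussians. Hence $\Ex e^{Z_{i,\ell}^2/4}\le2k$, and $\Ex Z_{i,\ell}^2\le4\ln2k$ for all $\ell\ge0$.

\emph{A good event.} Let $\ell_i$ be the least $\ell\in\{0,\dots,L\}$ with $B\sigma_\ell\le2r_i$, or $L$ if there is none. Then $\sigma_{\ell_i}^2\le4r_i^2/B^2+1/n$, and $r_i\le B\sigma_\ell$ whenever $1\le\ell\le\ell_i$. Call a node \emph{close} if it is close to some center of $S^*$. For $\ell\ge1$ define:
\begin{itemize}
\item $N_\ell$, the number of close nodes of level $\ell$;
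\item $U_\ell$, the number of agents whose node of level $\ell$ is not close;
\item $U'_\ell$, the number of those agents that also have $r_i\le B\sigma_\ell$.
\end{itemize}
Lemma \ref{lem:close} gives $\Ex N_\ell\le K_0$ and $\Ex U'_\ell\le\zeta\OPT_0/(B\sigma_\ell)^2$. Every other agent has $r_i^2/(B\sigma_\ell)^2>1$, so $\Ex U_\ell\le\OPT_0/(B\sigma_\ell)^2$. By Markov's inequality, each of the following four bounds holds with probability at least $9/10$:
\begin{gather}
\sum_\ell N_\ell\le\frac{\zeta K}2,\qquad\sum_\ell\sigma_\ell^2U_\ell\le\frac{10L\,\OPT_0}{B^2},\qquad\sum_\ell\sigma_\ell^2U'_\ell\le\frac{10L\zeta\,\OPT_0}{B^2},\label{eq:events}\\
\sum_i\sum_{\ell\ge\ell_i}\sigma_\ell^2Z_{i,\ell}^2\le220\ln(2k)\Big(\frac{\OPT_0}{B^2}+1\Big).\label{eq:deep}
\end{gather}
With probability $1-O(n^{-2})$, we also have $Z_{i,\ell}^2\le10\ln n$ for all $i,\ell$, and all $n$ paths use only atoms in the window. To see the latter, note that the atom chosen by $y_i$ at level $\ell$ has
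\[
g=\frac{Y_{i,\ell}-y_i}{\sigma_\ell}-2\,\frac{Y_{i,\ell-1}-y_i}{\sigma_{\ell-1}}.
\]
Each fraction is a standard Gaussian vector or has norm at most $1$, so its norm is at most $5\sqrt{d_0}$ except with probability $e^{-8d_0}\le n^{-8}$. The bound on $T$ follows from Lemma \ref{lem:step}(1). All these events hold together with probability at least $1/2$, and then the protocol computes the true paths.

\emph{Agents that stop early.} Suppose that a child of a kept node is discarded at level $\ell$. Then $K$ nodes are kept at that level, and at least $K/2$ of them are not close. One of these has true count at most $2U_\ell/K$. So each discarded child has true count at most $2U_\ell/K+2\Delta$.

Let $M_\ell$ be the number of agents with $\ell\le\ell_i$ whose node $v(i)$ has level $\ell-1$. Each of them is either counted by $U'_\ell$ or lies in a discarded close child. Therefore
\[
M_\ell\le U'_\ell+N_\ell\Big(\frac{2U_\ell}K+2\Delta\Big)\le U'_\ell+\zeta U_\ell+K\Delta .
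\]
Each of them has $e_i^2\le160\sigma_\ell^2\ln n$. By \eqref{eq:events}, their total contribution to $\sum_ie_i^2$ is at most $3200\,\OPT_0/B^2+O(K\Delta\ln n)$.

\emph{Conclusion.} All remaining agents stop at a level $\ell\ge\ell_i$, so they contribute at most four times the bound \eqref{eq:deep}. By the choice of $B$,
\[
\sum_ie_i^2\le\lambda^2\OPT_0+O(K\Delta\ln n).
\]
Finally, sum the inequality $(r_i+e_i)^2\le(1+\lambda)r_i^2+(1+1/\lambda)e_i^2$ over all agents and use \eqref{eq:stop}.
\end{proof}

\begin{lemma}[Proxy data set]\label{lem:proxy}
With probability $1-O(n^{-2})$, the map $\psi$ selected in Step 2 satisfies $\cost(\psi)\le\eta(1+\lambda)^2\OPT_0+K\Delta\polylog n$.
\end{lemma}

\begin{proof}
Assume that all node estimates have error at most $\Delta$, and consider one tree. Each kept node enters the estimates of at most two groups. So the errors of the groups sum to at most $E=2(KL+1)\Delta$. Put
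\[
W=\sum_i\|y_i\|^2-\sum_v\hat m_v\|\hat\mu_v\|^2,\qquad G(\chi)=\sum_v\hat m_v\|\hat\mu_v-\chi(v)\|^2 .
\]
By Lemma \ref{lem:normalize}, every map $\chi$ into the unit ball satisfies
\begin{equation}\label{eq:proxy}
|\cost(\chi)-W-G(\chi)|\le3E .
\end{equation}
Taking $\chi(v)=\hat\mu_v$ shows that $W\ge-3E$. If $\psi^*$ takes at most $k$ values, then $G(\psi)\le\eta G(\psi^*)$. Hence
\[
\cost(\psi)\le W+\eta G(\psi^*)+3E\le\eta\big(W+G(\psi^*)\big)+3\eta E\le\eta\cost(\psi^*)+6\eta E .
\]
With probability $1-2^{-J}$, some tree satisfies Lemma \ref{lem:pruning}. For every tree, $\hat F=W+G(\psi)-\sum_i\|y_i\|^2$. By \eqref{eq:proxy}, selecting the least $\hat F$ therefore loses at most $6E$ more.
\end{proof}

The one-round recovery uses the familiar fact that $O(k/\xi)$ principal components suffice for $k$-means \cite{CEMMP}. We need the following noisy version.

\begin{lemma}\label{lem:lift}
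Let the estimate of $\Sigma$ have spectral error at most $\Delta_2$. For any partition $I_1,\dots,I_k$ of the agents, with means $\mu_j\in\R^d$, we have $\sum_j|I_j|\,\|\mu_j-P_V\mu_j\|^2\le\xi\OPT+2k\Delta_2$.
\end{lemma}

\begin{proof}
We may assume $p<d$. Let $\omega_1\ge\omega_2\ge\cdots$ be the eigenvalues of $\Sigma$. An optimal solution spans at most $k$ dimensions, so $\sum_{j>k}\omega_j\le\OPT$. Hence $\omega_{p+1}\le\xi\OPT/k$. By Weyl's inequality, every unit vector $u\perp V$ has $u^\top\Sigma u\le\omega_{p+1}+2\Delta_2$. Take $u$ parallel to $\mu_j-P_V\mu_j$. Then $|I_j|\,\|\mu_j-P_V\mu_j\|^2=|I_j|\langle\mu_j,u\rangle^2\le u^\top\Sigma u$ by Jensen's inequality. Sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Agents communicate only through the oracles, whose budgets sum to at most $\epsilon$. So both protocols are $\epsilon$-LDP by composition. The server examines $KLJ\cdot2^{O(d_0)}=n^{O(1+\rho)}$ nodes, which gives the running time.

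By Lemmas \ref{lem:JL} and \ref{lem:proxy}, the cost of $I_1,\dots,I_k$ around their means $\mu_j\in\R^d$ is at most
\[
\eta(1+\xi)(1+\lambda)^2\OPT+K\Delta\polylog n .
\]
Returning $\hat\mu_j$ in place of $\mu_j$ adds at most $\sum_j|I_j|\,\|\hat\mu_j-\mu_j\|^2$.

With two rounds, Lemmas \ref{lem:oracle} and \ref{lem:normalize} bound this sum by $O(k\sqrt{n(d+\log n)}/\epsilon)$.

With one round, $\hat\mu_j\in V$, so
\[
\|\hat\mu_j-\mu_j\|^2=\|\hat\mu_j-P_V\mu_j\|^2+\|\mu_j-P_V\mu_j\|^2 .
\]
The subspace $V$ is independent of the coins of the node oracles. So on $\R\oplus V$, every node estimate has error at most $\sqrt{np}\polylog(n)/\epsilon$. Apply Lemma \ref{lem:normalize} to the points $P_Vx_i$: the first terms contribute at most $K\sqrt{np}\polylog(n)/\epsilon$, where $p\le\min\{d,k\}\polylog n$. By Lemmas \ref{lem:oracle}(2) and \ref{lem:lift}, the second terms contribute at most $\xi\OPT+O(k\sqrt{n(d+\log n)}/\epsilon)$.

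In both cases the coefficient of $\OPT$ is at most $\eta(1+\xi)^2(1+\lambda)^2\le\eta(1+3\lambda)^2=\gamma\eta$. The total failure probability is $O(n^{-2})\le1/n$.
\end{proof}

\section{A lower bound for interactive protocols}\label{sec:lower}

\subsection{Technical discussion}

A cluster of $m$ agents changes the answer to a bounded query by at most $m$, while the noise is about $\sqrt n/\epsilon$. Losing $k$ clusters at this threshold costs $k\sqrt n/\epsilon$. To get more, we arrange that a random cluster changes any fixed query by only about $ms^{t/2}$. Here $1-s\approx1/\gamma$ is the variance of the cluster, and $t=\Theta(\log k)$ is the number of its moments that the background cancels. The threshold then rises by the factor $s^{-t/2}=k^{\Theta(1/\gamma)}$. In dimension $O(\log k)$, the low-degree parts of the clusters are small enough to average out, so a very light background can cancel them.

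Throughout, $\epsilon\le1$ and $\delta\le n^{-3}$. We write $\langle\phi,\mu\rangle=\sum_x\phi(x)\mu(x)$, and $\Pi_P$ for the law of the transcript when the inputs are drawn independently from $P$. We treat transcripts as discrete; for continuous messages, read densities.

\subsection{Comparing transcripts}

The probability of a transcript $\pi$ has the form $q_0(\pi)\prod_iq_i(\pi,x_i)$, however the agents are scheduled. This factorization underlies the lower bounds for fully interactive protocols in \cite{JMNR,DR,ACST}. We prove the version that we need.

\begin{lemma}\label{lem:transcript}
Let $P$ be a distribution with finite support $\mathcal X$. Let $Q$ be a random distribution on $\mathcal X$ with $\|Q-P\|_1\le1/8$ always, and with $\Ex_Q\langle\phi,Q-P\rangle^2\le\kappa^2$ for every $\phi:\mathcal X\to[-1,1]$. Put $V=4n\epsilon^2\kappa^2$. For every $(\epsilon,\delta)$-LDP protocol and every $u\ge1$,
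\[
\Ex_Q\,\Ex_{\pi\sim\Pi_P}\min\Big\{1,\frac1u\ln^+\frac{\Pi_P(\pi)}{\Pi_Q(\pi)}\Big\}\le\frac{V+\sqrt V}u+\frac8{\sqrt n}.
\]
In particular, $\Ex_Q\,\mathrm{TV}(\Pi_P,\Pi_Q)\le V+\sqrt V+8/\sqrt n$.
\end{lemma}

\begin{proof}
First fix $Q$. For $\pi$ in the support of $\Pi_P$, define
\[
\phi_i(x)=\frac{q_i(\pi,x)}{\langle q_i(\pi,\cdot),P\rangle}-1,\qquad a_i=\langle\phi_i,Q-P\rangle .
\]
Let $\Pi_I$ be the law of the transcript when the agents in $I$ sample from $Q$ and the others from $P$. The factorization gives $\Pi_I=\Pi_P\prod_{i\in I}(1+a_i)$. These are probability distributions, so under $\Pi_P$ we have $\Ex a_i=0$, and $\Ex a_ia_j=0$ for $i\ne j$.

Let $\bar\phi_i$ be $\phi_i$ clipped to $[-2\epsilon,2\epsilon]$, an interval containing $[e^{-\epsilon}-1,e^\epsilon-1]$. For $i\notin I$, the measure $(1+\phi_i(x))\Pi_I$ is the law of the transcript when agent $i$ holds $x$ instead. Privacy, applied in both directions, gives $\Ex_{\Pi_I}|\phi_i(x)-\bar\phi_i(x)|\le2\delta$. Put $b_i=\langle\bar\phi_i,Q-P\rangle$ and $r_i=a_i-b_i$. Then $|b_i|\le1/4$ and $\Ex_{\Pi_I}|r_i|\le\delta$.

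Let $j\ne i$. Since $|a_j|\le1+(1+a_j)$, the cases $I=\emptyset$ and $I=\{j\}$ give $\Ex|r_ia_j|\le2\delta$. From $b_ib_j=a_ia_j-r_ia_j-b_ir_j$ we obtain $\Ex b_ib_j\le3\delta$.

Now average over $Q$ as well. The functions $\bar\phi_i$ and the law $\Pi_P$ do not depend on $Q$, so the hypothesis gives $\Ex\sum_ib_i^2\le V$. Therefore $\Ex|\sum_ib_i|\le\sqrt V+\sqrt{3n^2\delta}$.

Put $R=\sum_i|r_i|$, so that $\Ex R\le n\delta$ and $\Pr[R>1/4]\le4n\delta$. If $R\le1/4$, then every $a_i\ge-1/2$, and $\ln(1+a_i)\ge b_i-b_i^2-2|r_i|$. In that case
\[
\ln\frac{\Pi_P}{\Pi_Q}=-\sum_i\ln(1+a_i)\le\Big|\sum_ib_i\Big|+\sum_ib_i^2+2R .
\]
Taking expectations proves the first claim. The second follows with $u=1$, since $(1-x)^+\le\min\{1,\ln^+(1/x)\}$ for $x\ge0$.
\end{proof}

Define the \emph{gain} of a set $S$ at a point $x$ of the unit ball by
\[
G_S(x)=\|x\|^2-\dist(x,S\cup\{0\})^2=\max_{c\in S\cup\{0\}}\big(2\langle x,c\rangle-\|c\|^2\big)\in[0,1].
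\]
If $x$ is uniform on $\{\pm1/\sqrt p\}^p$, then $\Ex e^{p\langle x,c\rangle}\le e^{p\|c\|^2/2}$ for every $c$. So for $|S|\le k$,
\begin{equation}\label{eq:mgf}
\Ex\,e^{pG_S(x)/2}\le k+1 .
\end{equation}
Below, $k'=k-1$, and $\delta_x$ is the point mass at $x$.

\subsection{The dependence on the dimension}

The next instance is a $k$-fold version of the heavy hitter problem of \cite{BS}.

\begin{lemma}\label{lem:dim}
Under the hypotheses of Theorem \ref{thm:lower}, $A=\Omega(\min\{n,k\sqrt{dn}/\epsilon\})$.
\end{lemma}

\begin{proof}
Draw $\theta_1,\dots,\theta_{k'}$ independently and uniformly from $\{\pm1/\sqrt d\}^d$. For a small constant $c_0$, let
\[
w=\min\Big\{\frac1{16},\frac{c_0k'\sqrt d}{\epsilon\sqrt n}\Big\},\qquad P=(1-w)\delta_0+\frac w{k'}\sum_j\delta_{\theta_j}.
\]
Every sample from $P$ has $\OPT=0$. Fix $j$, and obtain $Q$ from $P$ by moving the $j$th mass to the origin. Let $S$ be the output and let $E_j$ be the event $G_S(\theta_j)\ge1/2$. Under $\Pi_Q$ the output is independent of $\theta_j$. By \eqref{eq:mgf}, $E_j$ then has probability at most $(k+1)e^{-d/4}$.

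For each fixed choice of the $\theta$'s, apply Lemma \ref{lem:transcript} with $\kappa=2w/k'$ and $u=d/8$. Here $V\le16c_0^2d$. So $\Pi_P\le e^{d/8}\Pi_Q$ except with $\Pi_P$-probability at most $128c_0^2+32c_0+8/\sqrt n$. Averaging over the $\theta$'s, under $\Pi_P$ we get
\[
\Pr[E_j]\le(k+1)e^{-d/8}+128c_0^2+32c_0+8/\sqrt n\le1/100,
\]
if $c_0$ is small and $C$ is large. For large $C$ the mean $wn/k'$ is also large, so the $j$th mass receives at least $wn/(2k')$ agents with probability $99/100$.

By Markov's inequality, with probability at least $24/25$, at least half of the indices $j$ receive that many agents and avoid $E_j$. Each such agent pays more than $1/2$, so the cost is at least $wn/8$. Hence $A\ge wn/8$.
\end{proof}

\subsection{Hiding clusters}

In this subsection $k$ exceeds a sufficiently large absolute constant, and $1+1/\ln k\le\gamma\le\ln k$. Put
\[
s=\frac{2(\gamma-1)}{2\gamma-1},\qquad\text{so that}\qquad\frac1{\ln k}\le s<1\quad\text{and}\quad\gamma(1-s)=1-\frac s2 .
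\]

\paragraph{One cluster:}
Let $q$ be the largest odd integer not exceeding $\max\{1,1/(2s)\}$. Then $1/(6s)\le q\le\gamma/(\gamma-1)$. The majority function on $q$ bits has mean zero, and its degree-one Fourier coefficients all equal $\beta_q=\Ex|x_1+\dots+x_q|/q$. We have $\beta_1=1$, and $\beta_q\ge1/\sqrt{2q}$ by Khintchine's inequality, so $\beta_q\ge\sqrt s$. Majority is monotone, so $\beta_q$ is also the influence of each variable, and it bounds every Fourier coefficient in absolute value. Let $g=(\sqrt s/\beta_q)\mathrm{Maj}_q$. Then $|g|\le1$, its degree-one coefficients equal $\sqrt s$, and all its coefficients have absolute value at most $\sqrt s$.

Let $m=\lceil24000\ln k\rceil$ and $p=qm$. Then $p\le d$ and $p=O(\ln^2k)$. We identify $x\in\{\pm1\}^p$ with the unit vector $x/\sqrt p$, and split its coordinates into $m$ blocks $x^{(1)},\dots,x^{(m)}$ of size $q$. Densities are taken with respect to the uniform distribution on this cube, and products of sign vectors are coordinatewise. For $\theta\in\{\pm1\}^p$, the function
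\[
\varphi_\theta(x)=\prod_{a=1}^m\big(1+g(x^{(a)}\theta^{(a)})\big)
\]
is a density bounded by $2^m$. Its mean is $\sqrt s\,\theta$ and its variance is $1-s$.

Let $t=\lfloor c_1\ln k\rfloor$, where the constant $c_1>0$ is so small that $\sum_{j\le t}\binom mj\le(em/t)^t\le k^{1/4}$. Expand the product as $\varphi_\theta=1+\lo_\theta+\hi_\theta$. Here $\lo_\theta$ collects the terms with between $1$ and $t$ factors $g$, and $\hi_\theta$ collects those with more. Both have mean zero over uniform $x$ and over uniform $\theta$, and $|\lo_\theta|\le k^{1/4}$.

We have $\hi_\theta(x)=H(x\theta)$ for a function $H$ whose Fourier coefficients have absolute value at most $s^{(t+1)/2}$. So by Parseval's identity, for every $\phi:\{\pm1\}^p\to[-1,1]$,
\begin{equation}\label{eq:parseval}
\Ex_\theta\big(\Ex_x\,\phi(x)\hi_\theta(x)\big)^2=\sum_{I\subseteq[p]}\hat\phi(I)^2\hat H(I)^2\le s^{t+1}.
\end{equation}

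\paragraph{The hard distribution:}
Draw $\Theta=(\theta_1,\dots,\theta_{k'})$ uniformly, and put $b=k^{-1/8}$. Define
\begin{equation}\label{eq:mixture}
\varrho_\Theta=1+\frac{1-b}{k'}\sum_j\hi_{\theta_j}=\frac{1-b}{k'}\sum_j\varphi_{\theta_j}+\Big(b-\frac{1-b}{k'}\sum_j\lo_{\theta_j}\Big).
\end{equation}
The last bracket is the \emph{background}; its total mass is $b$. Call $\Theta$ \emph{valid} if the background is nonnegative everywhere. For a small constant $c_2$, let
\[
w=\min\Big\{\frac12,\frac{c_2k's^{-(t+1)/2}}{\epsilon\sqrt n}\Big\}.
\]
Note that $wn=\Omega(k)$. For valid $\Theta$, let $P_\Theta$ put mass $1-w$ at the origin and mass $w$ on the cube with density $\varrho_\Theta$. For invalid $\Theta$, let $P_\Theta=\delta_0$.

Let $\Theta_{-j}$ denote $\Theta$ without $\theta_j$. Call it \emph{good} if $|\sum_{i\ne j}\lo_{\theta_i}(x)|\le bk'/2$ for all $x$. By Hoeffding's inequality and a union bound over $x$, this fails with probability at most $2^{p+1}e^{-\Omega(k^{1/4})}\le k^{-3}$. Suppose that $\Theta_{-j}$ is good. Then $\Theta$ is valid for every $\theta_j$, because $k^{1/4}<bk'/2$. Moreover, deleting $\hi_{\theta_j}$ from \eqref{eq:mixture} leaves a strictly positive density. Let $P_{-j}$ be the corresponding distribution, again with mass $1-w$ at the origin.

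\begin{lemma}\label{lem:gain}
Draw $\Theta$, and let $S$ be the output of an $(\epsilon,\delta)$-LDP protocol on $n$ independent samples $x_i\sim P_\Theta$. Then $\Ex\sum_iG_S(x_i)\le wns/64$.
\end{lemma}

\begin{proof}
By \eqref{eq:mgf} and Jensen's inequality, if $x$ has density at most $M$ on the cube, then $\Ex G_S(x)\le\frac2p\ln(M(k+1))$ for any fixed $S$. Since $p\ge m/(6s)$, this bound is at most $s/1000$ for the uniform density, and at most $10s$ for each $\varphi_\theta$.

Fix $j$ and a good $\Theta_{-j}$. We apply Lemma \ref{lem:transcript} with $P=P_{-j}$ and $Q=P_\Theta$, where only $\theta_j$ is random. We have $\|Q-P\|_1\le(2+k^{1/4})/k'\le1/8$. By \eqref{eq:parseval} we may take $\kappa=ws^{(t+1)/2}/k'$, so $V\le4c_2^2$. For small $c_2$ and large $k$, the expected total variation distance between the two transcripts is therefore at most $2\cdot10^{-4}$.

Under $\Pi_{P_{-j}}$ the output is independent of $\theta_j$, and $\Ex_\theta\varphi_\theta=1$. So under that law, the expected gain of a fresh point from $\varphi_{\theta_j}$ is at most $s/1000$. Passing to the true transcript, and including the bad $\Theta_{-j}$, we get
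\[
\Ex\,\Ex_{x\sim\varphi_{\theta_j}}G_S(x)\le\frac s{1000}+10s\big(2\cdot10^{-4}+k^{-3}\big)\le\frac s{250}.
\]
The origin has gain $0$, and the background has mass $b\le s/1000$. So a fresh point from $P_\Theta$ has expected gain at most $ws/200$.

Finally, let $S'$ be the output after resampling the input of agent $i$. Since $0\le G\le1$, privacy gives $\Ex G_S(x_i)\le e^\epsilon\Ex G_{S'}(x_i)+\delta$. Given $\Theta$, the point $x_i$ is independent of $S'$, so it is a fresh point. The total is at most $e\cdot wns/200+n\delta\le wns/64$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
If $k$ is bounded by an absolute constant, or if $\gamma>\ln k$, then $k^{\ln(\gamma/(\gamma-1))}=O(1)$ and Lemma \ref{lem:dim} suffices. Otherwise use the distribution above.

Let $N$ be the number of agents not at the origin, so that $f_X(S)\ge N-\sum_iG_S(x_i)$. By Lemma \ref{lem:gain}, the sum is at most $wns/8$ with probability at least $7/8$. Consider the $k$ centers $S^*=\{0\}\cup\{\sqrt s\,\theta_j\}_j$. For valid $\Theta$, the terms of $f_X(S^*)$ are independent, lie in $[0,1]$, and have mean at most $w(1-s+b)$. By Chebyshev's inequality, with probability $0.99$,
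\[
N\ge wn-15\sqrt{wn}\qquad\text{and}\qquad\OPT\le wn(1-s+b)+15\sqrt{wn}.
\]
Recall that $\gamma(1-s)=1-s/2$, that $\gamma,1/s\le\ln k$, and that $wn=\Omega(k)$. So with probability greater than $1/3$,
\[
f_X(S)-\gamma\OPT\ge wn\Big(\frac s2-\frac s8-\gamma b\Big)-15(1+\gamma)\sqrt{wn}\ge\frac{wns}4 .
\]
Hence $A\ge wns/4=\Omega(\min\{sn,\ ks^{-(t-1)/2}\sqrt n/\epsilon\})$. We have $s\ge(\gamma-1)/\gamma$ and $1/s=1+\frac1{2(\gamma-1)}\ge\sqrt{\gamma/(\gamma-1)}$, and $t-1=\Omega(\ln k)$. Combining this bound with Lemma \ref{lem:dim} proves the theorem.
\end{proof}

\section{A lower bound for one-round protocols}\label{sec:oneround}

\subsection{Technical discussion}

In one round the agents cannot react to anything the server learns. We may therefore reveal $k-1$ of the centers through very heavy \emph{anchor} points, and leave the server to place only the last center. Placing it well requires estimating the average distance from the other points to the anchors. We make this distance encode a Boolean function that has no low-degree approximation.

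The hiding step is a form of the pattern matrix method \cite{SherstovPM}; see \cite{ENU} for the link between one-round LDP and factorization norms. Jayaram, Lin, Mirrokni and Woodruff \cite{JLMW} used the formulas in the next theorem to prove dimension lower bounds for embeddings of maximum inner product similarity, which is the closest use of them that we know.

Let $\deg_{1/3}F$ be the least degree of a polynomial that approximates $F$ pointwise within $1/3$.

\begin{theorem}[Sherstov {\cite[Theorem 1.1]{Sherstov}}]\label{thm:sherstov}
For every $\nu'>0$ there is a constant $W$ such that, for every $z$, some function $F:\{\pm1\}^z\to\{0,1\}$ is computed by a DNF formula of width at most $W$ and has $\deg_{1/3}F=\Omega_{\nu'}(z^{1-\nu'})$.
\end{theorem}

\subsection{The hard instance}

We may assume $\nu<1$. Apply Theorem \ref{thm:sherstov} with $\nu'=\nu/4$ and $z=\lfloor1/(441W\alpha^2)\rfloor$. Put $t=\deg_{1/3}F$ and $g=2/\sqrt{zW}\ge42\alpha$. For small $\alpha$ we have $z\ge W$ and $t\ge5W\alpha^{-2+\nu}$. By splitting terms on additional variables, we may assume that each term has exactly $W$ literals. There are at most $(2z)^W$ terms.

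By linear programming duality, some function $\psi$ with $\|\psi\|_1=1$ is orthogonal to all polynomials of degree less than $t$ and has $\langle F,\psi\rangle>1/3$. Then $\mu_1=2\psi^+$ and $\mu_0=2\psi^-$ are distributions on $\{\pm1\}^z$. They have the same moments of degree less than $t$, and $\Ex_{\mu_1}F-\Ex_{\mu_0}F>2/3$.

\paragraph{One copy:}
Let $M=\lfloor k^{1/(2W)}\rfloor$. We use orthonormal vectors $e_{i,u}$ for $i\in[z]$ and $u\in[M]$, together with $e'$ and $e''$. For large $k$ these fit in $\R^d$. Draw a uniform key $b\in\{\pm1\}^{z\times M}$. For $\sigma\in\{0,1\}$, let $D_{b,\sigma}$ be the law of the unit vector
\[
x=\frac1{\sqrt z}\sum_iy_i\,b_{i,u_i}\,e_{i,u_i},\qquad y\sim\mu_\sigma,\quad u\text{ uniform in }[M]^z .
\]
The laws $D_{b,0}$ and $D_{b,1}$ have the same mean, and hence the same variance $v\le1$.

For each term of the formula, with variable set $T$ and required signs $(\tau_i)_{i\in T}$, and for each $u'\in[M]^T$, create the anchor
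\[
a=\frac1{\sqrt W}\sum_{i\in T}\tau_i\,b_{i,u'_i}\,e_{i,u'_i}+2e' .
\]
Then $\|x-a\|^2=6-g\sum_{i\in T}\tau_iy_i\mathbf 1[u_i=u'_i]$. The sum equals $W$ if $u'=u|_T$ and $y$ satisfies the term. Otherwise it is at most $W-1$. Put $H=6-g(W-1)$, and add one more anchor $\sqrt{H-1}\,e'$, whose squared distance from every $x$ is $H$. The squared distance from $x$ to its nearest anchor is now exactly
\begin{equation}\label{eq:anchor}
H-gF(y)\in[4,6].
\end{equation}

\paragraph{Two copies:}
Translate one copy of the construction by $10e''$ and another by $-10e''$. We call these two vectors the \emph{bases}. For large $k$ there are fewer than $k$ anchors in total. Add distinct anchors in the unit ball around the origin until there are exactly $k-1$. Let
\[
w=\frac{M^{t/2}}{100\,\epsilon\sqrt n}.
\]
Under $P_{b,\sigma}$, a point is drawn from $D_{b,\sigma}$ in the first copy with probability $w$, and from $D_{b,1-\sigma}$ in the second copy with probability $w$. Otherwise it is a uniformly random anchor.

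All points have norm at most $13$. Scaling them into the unit ball divides costs by $169$, and we compute in the unscaled space. Below, $o(1)$ refers to $n\to\infty$ with $\nu,\alpha,k,\epsilon$ fixed. Thus $w\to0$ and $wn\to\infty$.

\subsection{Formal analysis}

\begin{lemma}\label{lem:decode}
With probability $1-o(1)$ over $n$ samples from $P_{b,\sigma}$, the bit $\sigma$ can be recovered from $b$ and any set $S$ of at most $k$ centers with $f_X(S)\le(1+\alpha)\OPT+gwn/3$.
\end{lemma}

\begin{proof}
The support is finite. So with probability $1-o(1)$, each of its points occurs $1+o(1)$ times as often as expected. Open the $k-1$ anchors and the mean of the copy that uses $\mu_0$. By \eqref{eq:anchor},
\[
\OPT\le wn\big(v+H-g\Ex_{\mu_1}F+o(1)\big)\le(7+o(1))wn .
\]
Since $7\alpha\le g/6$, it follows that
\begin{equation}\label{eq:upperS}
f_X(S)\le wn\big(v+H-g\Ex_{\mu_1}F+g/2+o(1)\big).
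\end{equation}
This is $o(n)$, while each anchor holds $\Omega(n/k)$ agents. So each anchor has its own center within distance $o(1)$, and at most one other center $c$ remains.

Consider the copy that uses $\mu_1$. By \eqref{eq:anchor}, each of its non-anchor points pays at least $\min\{4,\|x-c\|^2\}-o(1)$. This is at least $\|x-c'\|^2-o(1)$, where $c'$ is the projection of $c$ onto the unit ball around the base of that copy. (If $c$ is absent, take $c'$ to be the base.) So this copy costs at least $wn(v-o(1))$.

Suppose that $c$ is absent, or at distance at least $10$ from the base of the copy that uses $\mu_0$. Then that copy costs at least $wn(H-g\Ex_{\mu_0}F-o(1))$. The two bounds contradict \eqref{eq:upperS}, because $\Ex_{\mu_1}F-\Ex_{\mu_0}F>2/3$. So $c$ is at distance less than $10$ from that base. The bases are $20$ apart, so this identifies the copy, and hence $\sigma$.
\end{proof}

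\begin{lemma}\label{lem:pattern}
For every fixed function $\phi$ with values in $[-1,1]$, we have $\Ex_b\langle\phi,P_{b,1}-P_{b,0}\rangle^2\le16w^2M^{-t}$.
\end{lemma}

\begin{proof}
The anchors cancel in the difference. So it suffices to prove $\Ex_b\langle\phi,D_{b,1}-D_{b,0}\rangle^2\le4M^{-t}$ for one copy. For each $u$, expand $\phi$ in the signs $y_ib_{i,u_i}$ of the nonzero coordinates, with Fourier coefficients $\hat\phi_u(I)$. Put $m_I=\langle\prod_{i\in I}y_i,\ \mu_1-\mu_0\rangle$. Then $|m_I|\le2$, and $m_I=0$ for $|I|<t$. We have
\[
\langle\phi,D_{b,1}-D_{b,0}\rangle=\sum_{|I|\ge t}\ \sum_{u'\in[M]^I}m_IM^{-|I|}\,\Ex\big[\hat\phi_u(I)\ \big|\ u|_I=u'\big]\prod_{i\in I}b_{i,u'_i}.
\]
Distinct pairs $(I,u')$ give distinct monomials in $b$, and these are orthonormal. By Jensen's inequality and Parseval's identity, the second moment is at most $\sum_{|I|\ge t}4M^{-|I|}\Ex_u\hat\phi_u(I)^2\le4M^{-t}$.
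\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oneround}]
Condition on the public coins, and let $R(x)$ be the law of an agent's message on input $x$. Clip $R(x)$ pointwise to lie between $e^{-\epsilon}R(0)$ and $e^\epsilon R(0)$. By privacy this changes it by at most $2\delta$ in $\ell_1$. Restore total mass $1$ by shrinking either the positive or the negative part of $R(x)-R(0)$, which costs at most $2\delta$ more. Doing this for all agents changes the transcript by at most $2n\delta=o(1)$ in total variation.

We may now write the probability of a message $\pi$ as $R(x)(\pi)=(1+\phi_\pi(x))R(0)(\pi)$. Here $1+\phi_\pi\ge e^{-\epsilon}$ and $|\phi_\pi|\le2\epsilon$, and $\phi_\pi$ does not depend on $b$. The KL divergence between the laws of this agent's message under $P_{b,1}$ and $P_{b,0}$ is at most their $\chi^2$ divergence, which is at most
\[
e^\epsilon\,\Ex_{\pi\sim R(0)}\langle\phi_\pi,P_{b,1}-P_{b,0}\rangle^2 .
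\]
By Lemma \ref{lem:pattern}, the average of this over $b$ is at most $175\epsilon^2w^2M^{-t}$. Given $b$ and $\sigma$, the messages are independent. So the expected KL divergence between the two transcripts is at most $175n\epsilon^2w^2M^{-t}=0.0175$. By Pinsker's inequality, a uniform bit $\sigma$ can be guessed from $b$ and the transcript with probability at most $0.55+o(1)$.

If $169A\le gwn/3$, then Lemma \ref{lem:decode} guesses $\sigma$ with probability $2/3-o(1)$, a contradiction. So for $k\ge k_0(\nu,\alpha)$,
\[
A>\frac{g\,M^{t/2}}{50700}\cdot\frac{\sqrt n}\epsilon\ge k^{t/(5W)}\frac{\sqrt n}\epsilon\ge k^{\alpha^{-2+\nu}}\frac{\sqrt n}\epsilon .\qedhere
\]
\end{proof}

\end{document}
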